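\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\ZZ}{{\bf Z}}
\newcommand{\QQ}{{\bf Q}}
\newcommand{\RR}{{\bf R}}
\newcommand{\CC}{{\bf C}}
\newcommand{\PP}{{\bf P}}
\newcommand{\CP}{{\bf CP}}
\newcommand{\ee}{{\bf e}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cE}{{\cal E}}
\newcommand{\Ell}{{\rm Ell}}
\newcommand{\Fl}{{\rm Fl}}
\newcommand{\Bx}{{\rm Box}}
\newcommand{\Jac}{{\rm Jac}}
\newcommand{\TJF}{{\rm TJF}}
\newcommand{\Td}{{\rm Td}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\CT}{CT}

\theoremstyle{definition}
\newtheorem{prop}{Proposition}[section]
\newtheorem{dfn}[prop]{Definition}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{rem}[prop]{Remark}

\title{Mod 2 Elliptic Genera and Mirror Symmetry\\ in $SU$-Bordism}
\author{Claude}
\date{Autonomous unpublished manuscript}

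\begin{document}
\maketitle

\begin{abstract}
We prove that the classes $[X]-(-1)^d[X^*]$ of smooth $d$-dimensional
Batyrev--Borisov mirror pairs generate exactly the subgroup of flops in the
integral $SU$-bordism group. This determines all additive bordism invariants
that obey mirror symmetry, and shows that the stable topological elliptic
genus is one of them. The main step is a mirror theorem for a mod 2 companion
of the elliptic genus, which holds for orbifold pairs as well.
\end{abstract}

\section{Introduction}

Which invariants of a Calabi--Yau manifold $X$ can be read off from its
mirror $X^*$? Starting from this question, Borisov and Libgober \cite{BL}
proved that
\[
\Ell(X;y,q)=(-1)^d\,\Ell(X^*;y,q)
\]
for Batyrev's $d$-dimensional mirror hypersurfaces \cite{Bat}. The elliptic
genus depends only on the class $[X]$ in the $SU$-bordism group
$\Omega^{SU}_{2d}$. In this paper we answer the question for all
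homomorphisms from $\Omega^{SU}_{2d}$ to an abelian group, and for the
complete intersections of the Batyrev--Borisov construction \cite{Bo,BB}.

The theorem of \cite{BL} was followed by the definition of elliptic genera of
orbifolds and singular varieties \cite{BL2}, by Landau--Ginzburg formulas for
complete intersections \cite{GO}, and by a mirror theorem for
Berglund--H\"ubsch models \cite{Zhu}. On the topological side, Totaro
\cite{To} showed that after inverting $2$ the kernel of the elliptic genus is
the ideal $I\subset\Omega^{SU}_*$ of flops. Limonchenko, L\"u and Panov
\cite{LLP} showed that Batyrev's hypersurfaces generate
$\Omega^{SU}_*[\frac12]$. At the prime $2$ there is more information, since
$\Omega^{SU}_*$ has torsion that no Chern number detects. Part of it is seen
by the topological elliptic genus of Lin and Yamashita \cite{LY,BY}, which
takes values in the topological Jacobi forms of Bauer and Meier \cite{BM}.

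Our main result, Theorem \ref{main}, is that for every $d\ge1$
\[
\big\langle\,[X]-(-1)^d[X^*]\,\big\rangle=I_{2d}
\quad\text{in }\Omega^{SU}_{2d}.\tag{$*$}
\]
The left side is the subgroup generated as $(X,X^*)$ runs over the
Batyrev--Borisov pairs of manifolds, and no prime is inverted. One inclusion
says that every additive bordism invariant which vanishes on flops is mirror
symmetric. The other says that there are no further ones, even for
hypersurfaces.

What is needed beyond the elliptic genus is an invariant
$\alpha(X)\in\ZZ/2[[q]]$ defined for $d\equiv1\pmod4$. It is obtained by
taking the self-dual bundles that occur in the elliptic genus, whose Euler
characteristics vanish, and counting half of their cohomology modulo $2$. We
prove in Theorem \ref{mirror} that
\[
\alpha(X)=\alpha(X^*)\tag{$**$}
\]
for all Batyrev--Borisov pairs, with no smoothness assumption. For instance,
the parity of $\sum_{i<d/2}h^i(X,{\rm End}\,T_X)$ is the same for a manifold
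and its smooth mirror. In dimension $4s+1$ the series $\alpha$ carries
$\lfloor s/2\rfloor+1$ bits that are independent of all Chern numbers.

Section 2 recalls the facts about bordism that we use, and Section 3 defines
$\alpha$. Related mod 2 genera of spin manifolds appear in \cite{Och,TYY}.
Section 4 is auxiliary. It adapts Totaro's method to the Conner--Floyd ring
$W$, in order to see what the elliptic genus misses; flops in $W[\frac12]$
were studied by Bakuradze \cite{Bak}. In Section 5 we prove a reciprocity law
for theta series of dual cones, which takes the place of the vertex algebras
used in \cite{BL}. In Section 6 this law gives a mirror identity in $2k$
variables, where $k$ is the codimension. Its restriction to the diagonal is
the duality of elliptic genera, and its first derivative off the diagonal
yields $(**)$. Section 7 contains the proof of $(*)$ and the application to
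topological elliptic genera.

\section{A short review of $SU$-bordism and flops}

Bordism groups are indexed by real degree, while ``dimension'' means complex
dimension. A Calabi--Yau manifold is a smooth projective variety, possibly
disconnected, with trivial canonical bundle.

Let $\eta\in\Omega^{SU}_1$ be the class of the circle with its Lie framing.
Let $\delta:\Omega^U_{2d+2}\to\Omega^{SU}_{2d}$ send a manifold to the zero
locus of a transverse section of its determinant line bundle, and let
$\partial$ be $\delta$ followed by the forgetful map to $\Omega^U_{2d}$. The
map $\delta$ is $\Omega^{SU}_*$-linear and kills $SU$-classes. We write $s_n$
for the Chern number given by the $n$-th power sum of the Chern roots. Put
$m_n=p$ if $n+1$ is a power of a prime $p$, and $m_n=1$ otherwise. By the
theorem of Milnor and Novikov, classes with $s_n=\pm m_n$ are polynomial
generators of $\Omega^U_*$.

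Statements (A)--(C) below are due to Conner, Floyd and Stong \cite{CF,St}; see
\cite[Sections 5 and 6]{CLP}. Statement (D) is from \cite{ABP}.

\medskip\noindent
(A) The kernel of $\Omega^{SU}_*\to\Omega^U_*$ is the torsion subgroup, and it
lies in degrees $8s+1$ and $8s+2$. Multiplication by $\eta$ maps
$\Omega^{SU}_{8s}$ onto $\Omega^{SU}_{8s+1}$ and is injective on
$\Omega^{SU}_{8s+1}$. Also $\Omega^{SU}_2=\{0,\eta^2\}$.

\medskip\noindent
(B) Let $C\eta$ be the cofibre of $\eta$. The group $W=\pi_*(MSU\wedge C\eta)$
is the bordism group of stably complex manifolds whose determinant bundle is
induced from $\cO(1)$ on $\CP^1$. It embeds in $\Omega^U_*$, and the cofibre
sequence gives an exact sequence
\[
\Omega^{SU}_{2d+2}\longrightarrow W_{2d+2}\xrightarrow{\ \delta\ }
\Omega^{SU}_{2d}\xrightarrow{\ \eta\ }\Omega^{SU}_{2d+1}.
\]

\noindent
(C) With the product
$a*b=ab+2([\CP^1]^2-[\CP^2])\,\partial a\,\partial b$, the group $W$ is a
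polynomial ring $\ZZ[x_1,x_3,x_4,\dots]$. Here $x_1=[\CP^1]$, and for $n\ge3$
one may take for $x_n$ any element of $W_{2n}$ with $s_n=\pm m_nm_{n-1}$. We
have
\[
\partial(a*b)=a*\partial b+\partial a*b-x_1*\partial a*\partial b,
\qquad \partial x_1=2,
\]
and the generators can be chosen so that $\partial x_4=x_3$.

\medskip\noindent
(D) An $SU$-manifold bounds if all its Chern numbers and $KO$-characteristic
numbers vanish.

\medskip
For a stably complex $M$ of dimension $n\ge2$ let
$\pi M\subset M\times\CP^1$ be the submanifold dual to
$\det T_M\otimes\cO(1)$. By adjunction,
\begin{equation}\label{proj}
\pi M\in W,\qquad \delta\pi M=\delta M,\qquad
s_n(\pi M)=s_n(M)-(n+1)c_1^n(M).
\end{equation}
In particular $\delta\Omega^U_*=\delta W=\ker\eta$ in even degrees.

Let $Z$ be a closed stably complex manifold with complex bundles $A$ and $B$
of rank two. Denote by $\Fl(Z,A,B)$ the bundle of lines $\PP(A\oplus B^*)$,
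with the stable complex structure
\[
T_Z\oplus (A\otimes\cO(1))\oplus(B\otimes\cO(-1)).
\]
The classes of these manifolds form an ideal $J\subset\Omega^U_*$. The
determinant bundle of $\Fl(Z,A,B)$ is the pullback of
$\det T_Z\otimes\det A\otimes\det B$. A trivialization of the latter makes
$\Fl(Z,A,B)$ an $SU$-manifold, and the classes so obtained form the {\em ideal
of flops} $I\subset\Omega^{SU}_*$. Since $\delta$ and $\pi$ can be performed
on the base $Z$, we have $\delta J\subset I$, $\partial J\subset J$ and
$\pi J\subset J$.

We use three results from \cite[Sections 3 and 4]{To}. First, suppose that a
complex manifold $X_+$ contains $\PP(A)$ with normal bundle $B\otimes\cO(-1)$,
and that $X_-$ is its flop, which contains $\PP(B)$ with normal bundle
$A\otimes\cO(-1)$. Then $[X_+]-[X_-]=[\Fl(Z,A,B)]$ in $\Omega^U_*$. Second,
the elliptic genus vanishes on $J$. Third, the elliptic genus maps
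$\Omega^{SU}_*\otimes\QQ$ onto a graded polynomial ring with generators in
dimensions $2$, $3$ and $4$.

\section{Mod 2 elliptic genera of Calabi--Yau varieties}

Put $\ee(x)=e^{2\pi ix}$, $q=\ee(\tau)$, $y=\ee(z)$ and
\[
\vartheta(t)=\prod_{l\ge1}(1-tq^{l-1})(1-t^{-1}q^l),\qquad
\vartheta_0(t)=\frac{\vartheta(t)}{1-t}.
\]
Then $\vartheta(q/t)=\vartheta(t)$,
$\vartheta(qt)=\vartheta(1/t)=-t^{-1}\vartheta(t)$ and
$\vartheta_0(1/t)=\vartheta_0(t)$. For $0<\lambda<1$ define
\[
f_0(a,y)=\frac{\vartheta(ya)}{\vartheta_0(a)},\qquad
f_\lambda(a,y)=y^\lambda\,\frac{\vartheta(yq^\lambda a)}{\vartheta(q^\lambda a)},
\qquad G(y)=f_0(1,y).
\]
The functional equations give
\begin{equation}\label{dual}
f_0(a^{-1},q/y)=f_0(a,y),\qquad
f_{1-\lambda}(a^{-1},q/y)=-a\,f_\lambda(a,y).
\end{equation}
We expand all such expressions in powers of $q$ with $w=yq^{-1/2}$ held fixed,
and we write $\CT$ for the coefficient of $w^0$. This is the constant term in
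$y$ on the circle $|y|=|q|^{1/2}$. It is unchanged by $y\mapsto q/y$.

Let $X$ be a Calabi--Yau orbifold of dimension $d$, that is, a smooth
Deligne--Mumford stack with projective coarse space, trivial generic
stabilizers and trivial canonical bundle. On a component $X_g$ of the inertia
stack, $T_X$ splits into eigenbundles $T_\lambda$ with eigenvalues
$\ee(\lambda)$, $0\le\lambda<1$. The age $\sum\lambda\,{\rm rk}\,T_\lambda$ of
$g$ is an integer. The orbifold elliptic genus of \cite{BL2} is
\[
\Ell(X;y,q)=y^{-d/2}\sum_g\chi(X_g,\cE_g),\qquad
\cE_g=\prod_\lambda\prod_a f_\lambda(a,y),
\]
where $a$ runs over the $K$-theoretic Chern roots of $T_\lambda^*$. For a
manifold this is the usual elliptic genus.

The series $\cE_g$ is $y^{{\rm age}(g)}$ times a tensor product of exterior
and symmetric algebras. Hence
\[
\CT\cE_g=(-1)^{{\rm age}(g)}\sum_n q^n\,[E_{g,n}],
\]
where $E_{g,n}$ is the vector bundle associated with a representation of
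$\prod_\lambda GL(T_\lambda)$. For a manifold we drop the index $g$. The first
two bundles are then $E_0=\cO_X$ and
$E_1={\rm End}\,T_X\oplus T_X\oplus T_X^*$.

The canonical bundle of $X_g$ is the determinant of its normal bundle, so
(\ref{dual}) gives
\begin{equation}\label{bundledual}
E_{g^{-1},n}\cong E_{g,n}^*\otimes K_{X_g}.
\end{equation}
Place $H^i(X_g,E_{g,n})$ in degree $i+{\rm age}(g)$. Serre duality pairs
degrees that add up to $d$, so for odd $d$ the total dimension is even.

\begin{dfn}
For $d\equiv1\pmod4$ the {\em mod 2 elliptic genus} of $X$ is
\[
\alpha(X)=\sum_nq^n\cdot\frac12\sum_g\dim H^*(X_g,E_{g,n})\pmod 2.
\]
\end{dfn}

We will use the fact that a self-dual representation of a product of general
linear groups carries an invariant nondegenerate symmetric form. Indeed, the
highest weight of a self-dual irreducible representation of $GL_N$ satisfies
$\mu_i=-\mu_{N+1-i}$. The sign of its invariant form is
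$(-1)^{\sum_i\mu_i(N+1-2i)}$, and the exponent is even.

\begin{prop}\label{bordinv}
Let $d=4s+1$. On Calabi--Yau manifolds, $\alpha$ is the restriction of a
homomorphism $\alpha:\Omega^{SU}_{2d}\to\ZZ/2[[q]]$. For
$v\in\Omega^{SU}_{8s}$ we have
\[
\alpha(\eta^2v)\equiv\CT\big(G(y)\,y^{2s}\,\Ell(v;y,q)\big)\pmod2.
\]
\end{prop}

\begin{proof}
By (\ref{dual}), the coefficient of $q^n$ in
$\CT\big(G(y)^{d-N}\prod_{i=1}^Nf_0(a_i,y)\big)$ is a self-dual virtual
character of $U(N)$. It is therefore the complexification of a unique virtual
real representation. These representations are compatible as $N$ varies, so
they define a stable characteristic class in $KO$-theory. Its characteristic
number lies in $KO^{-8s-2}({\rm pt})=\ZZ/2$ and is a bordism invariant.

On a Calabi--Yau manifold this class is a real form of $E_n$, and the Dirac
operator is the Dolbeault operator. By the mod 2 index theorem \cite{AS}, the
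characteristic number is the parity of $\dim H^{\rm even}(X,E_n)$, which is
half of $\dim H^*(X,E_n)$.

The last formula follows from the multiplicativity of $KO$-numbers. Here
complexification identifies $KO^{-8s}({\rm pt})$ with $\ZZ$, and multiplication
by $\eta^2$ is reduction mod $2$.
\end{proof}

The next lemma is a form of the deformation invariance of
semi-characteristics (cf. \cite{At,AR}). We include a proof that applies to
orbifolds.

\begin{lem}\label{parity}
Let $X$ be a Calabi--Yau orbifold of dimension $d\equiv1\pmod4$. Let $V$ be a
vector bundle on $X$ with a nondegenerate symmetric form and a finite
decreasing filtration by subbundles such that $(V^p)^\perp=V^{1-p}$. Then
\[
\dim H^*(X,V)\equiv\dim H^*(X,{\rm gr}\,V)\pmod 4.
\]
\end{lem}

\begin{proof}
Consider the spectral sequence from $H^*({\rm gr}\,V)$ to $H^*(V)$. The form,
the cup product and the trace on $H^d(\cO_X)$ give a pairing between degrees
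$i$ and $d-i$ on every page. It is symmetric because $i(d-i)$ is even. For $v$
of degree $i$ it satisfies
\[
\langle d_rv,v'\rangle+(-1)^i\langle v,d_rv'\rangle=0.
\]
The pairing is perfect on the first page by Serre duality, and hence on all
pages. So $d_r$ has the same rank in degrees $i$ and $d-1-i$. The remaining
degree $(d-1)/2$ is even, so the form $\langle d_rv,v'\rangle$ is skew there
and has even rank. Thus the total rank of $d_r$ is even, and the dimension
drops by a multiple of $4$ from each page to the next.
\end{proof}

\section{Bordism classes with vanishing elliptic genus}

The goal of this section is to describe the classes killed by both $\eta$ and
the elliptic genus. Let $R=\ZZ[x_1,x_3,x_4]\subset W$, and for fixed $n$ put
\[
\beta(i)=\sum_{a=0}^i(-1)^a\binom na .
\]

\begin{lem}\label{WR}
We have $W=R+(J\cap W)$.
\end{lem}

\begin{proof}
Since $\partial J\subset J$, the subgroup $J\cap W$ is an ideal for the
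product $*$. By (C) it suffices to find in it, for each $n\ge5$, a class with
$s_n=m_nm_{n-1}$. The number $c_1^n$ vanishes on $J$, because $c_1$ comes from
the base. So by (\ref{proj}) it suffices to show that the greatest common
divisor $D$ of the values of $s_n$ on $J$ divides $m_nm_{n-1}$.

Following \cite{To}, take $Z=\prod_{t=1}^4\CP^{i_t}$ with $\sum i_t=n-3$, and
let the Chern roots of $A$ and $B^*$ be the hyperplane classes $H_1,H_2$ and
$H_3,H_4$. Put $h=c_1(\cO(1))$. The pushforward of $h^{3+j}$ to $Z$ is $(-1)^j$
times the complete symmetric polynomial of degree $j$ in the $H_t$. Hence
$\int(h+H_t)^n=(-1)^{n-3}\beta(i_t)$, and
\[
\pm s_n(\Fl(Z,A,B))=\beta(i_1)+\beta(i_2)+(-1)^n\big(\beta(i_3)+\beta(i_4)\big).
\]
For $n=5$ the indices $(2,0,0,0)$ give $5=m_5m_4$.

For $n\ge6$ compare the indices $(a,0,n-3-a,0)$ and $(a-1,1,n-3-a,0)$. We get
$(-1)^a\binom na\equiv-n\pmod D$ for $1\le a\le n-3$. So $D$ divides
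$\binom{n+1}a$ for $2\le a\le n-3$, and by symmetry for $2\le a\le n-1$.

Fix a prime $p\le n+1$ and let $p^e$ be its largest power not exceeding $n+1$.
If $p^e\le n-1$, then $\binom{n+1}{p^e}$ is prime to $p$. Otherwise $p$ divides
$m_nm_{n-1}$, and $\binom{n+1}a$ is divisible by $p$ exactly once for
$a=\max(2,p^{e-1})$. Both statements follow from Kummer's theorem on carries.
Hence $D$ divides $m_nm_{n-1}$.
\end{proof}

We call an element of $W$ a cycle if $\partial$ kills it. A multiple of a cycle
is an $SU$-class, by (A) and (B). The product $*$ is the usual product when one
factor is a cycle. By (C) the elements $x_3$ and
\[
b_2=x_1*x_1,\qquad b_4=2x_4-x_1*x_3,\qquad b_8=x_4*x_4-x_1*x_3*x_4
\]
are cycles, and $4b_8=b_4^2-b_2x_3^2$. The class $b_2=9[\CP^1]^2-8[\CP^2]$ has
Todd genus $1$. After adding a multiple of $b_2^2$ to $x_4$, we may and will
assume that $\Td(x_4)=0$.

\begin{lem}\label{cycles}
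The elliptic genus is injective on the cycles of $R$ of each dimension. Modulo
$\partial R$, every cycle of $R$ is a polynomial in $b_2$ and $b_8$. Moreover
\[
\CT\big(y\,\Ell(b_2)\big)=1+O(q),\qquad
\CT\big(y^4\,\Ell(b_8)\big)=q+O(q^2).
\]
\end{lem}

\begin{proof}
The ring $R$ is free over $S=\ZZ[b_2,x_3,b_8]$ with basis
$1,x_1,x_4,x_1*x_4$. The map $\partial$ is $S$-linear and sends this basis to
$0,2,x_3,b_4$. Hence the cycles are $S\oplus Sb_4$ and
$\partial R=(2,x_3)S\oplus Sb_4$. This proves the second claim.

We have $c_2(b_2)=12$ and $3c_3(x_3)=s_3(x_3)=\pm6$. For $b_4$ we have
$720\,\Td=3c_2^2-c_4=0$ and $s_4=2c_2^2-4c_4=\pm20$. So $c_4=\pm6$ and
$\chi(\Omega^1)=(3c_2^2-31c_4)/180=-c_4/6$. At $q=0$ the elliptic genera of
$b_2$, $x_3$ and $b_4$ are therefore
\[
y+10+y^{-1},\qquad\pm(y^{1/2}+y^{-1/2}),\qquad\pm(y+4+y^{-1}).
\]
They are nonzero, and the third is not proportional to the square of the
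first. So these three genera are polynomial generators of the ring of rational
elliptic genera. Over $\QQ$ every cycle of $R$ is a polynomial in
$b_2,x_3,b_4$, and the first claim follows.

Finally, $4b_8=b_4^2-b_2x_3^2$ gives $\Ell(b_8)=-(y+1+y^{-1})+O(q)$. A weak
Jacobi form of weight $0$ and index $4$ is determined by its $q^0$ term
\cite[Section 4]{BL}. Hence $\Ell(b_8)=-y^{-1}\vartheta(y^3)/\vartheta(y)$,
and the coefficient of $y^{-4}$ in this form is $q+O(q^2)$.
\end{proof}

For $d=4s+1$ let $\Gamma_d\subset\Omega^{SU}_{2d}$ be the subgroup generated by
the classes $\delta(b_2^{2s+1-4i}b_8^i)$ with $0\le i\le s/2$. For other $d$
put $\Gamma_d=0$.

\begin{prop}\label{normal}
(i) If $x\in\Omega^{SU}_{2d}$ satisfies $\eta x=0$ and $\Ell(x)=0$, then
$x\in\delta J+\Gamma_d$.

(ii) For $d=4s+1$ we have $\Gamma_d\cong(\ZZ/2)^{\lfloor s/2\rfloor+1}$, and
$\alpha$ is injective on $\Gamma_d$.
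\end{prop}

\begin{proof}
(i) By (B) and Lemma \ref{WR} we can write $x=\delta j+\delta r$ with $j\in J$
and $r\in R$. The cycle $\partial r$ has zero elliptic genus, so
$\partial r=0$ by Lemma \ref{cycles}. Thus $\delta r$ is torsion, and by (A)
it vanishes unless $d\equiv1\pmod 4$. In that case $\delta r\in\Gamma_d$ by
Lemma \ref{cycles}, since $\delta\partial=0$.

(ii) The cycle $b_2^{2s-4i}b_8^i$ lifts to a class $v_i\in\Omega^{SU}_{8s}$,
because $\Omega^{SU}_{8s-2}$ has no torsion. The group $W_4=\ZZ b_2$ maps onto
$\Omega^{SU}_2$, so $\delta b_2=\eta^2$. Hence $\Gamma_d$ is generated by the
classes $\eta^2v_i$, which are killed by $2$.

By (\ref{dual}) and Riemann--Roch, $G(y)$ and the series $y^{n/2}\Ell(v)$, for
$v$ a cycle of even dimension $n$, are invariant under $y\mapsto q/y$. On
invariant integral series $\CT$ is multiplicative modulo $2$, since the
products of the coefficients of $w^l$ and $w^{-l}$ occur in equal pairs for
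$l\ne0$. Proposition \ref{bordinv} and Lemma \ref{cycles} now give
$\alpha(\eta^2v_i)=q^i+O(q^{i+1})$. These series are linearly independent.
\end{proof}

\begin{prop}\label{IJ}
We have $I_{2d}=\delta J_{2d+2}$.
\end{prop}

\begin{proof}
We must show that $x=[\Fl(Z,A,B)]\in I_{2d}$ lies in $\delta J$. If
$d\equiv3\pmod4$, then $\eta x=0$ by (A), and Proposition \ref{normal} applies.

In general the triple $(Z,A,B)$ with its trivialization defines a class
$z\in MSU_{2d-6}(T)$. Here $T$ is the Thom spectrum of
$\det A\otimes\det B-\CC$ over $BU(2)\times BU(2)$. We claim that the odd
groups $MSU_*(T)$ vanish outside degrees $\equiv1\pmod8$.

Over one copy of $BU(2)$, with Thom class $U$ of the determinant, we have
\[
Sq^2(Uc_1^ac_2^b)=(1+a+b)\,Uc_1^{a+1}c_2^b .
\]
So the $Sq^2$-cohomology has a basis $Uc_2^b$ with $b$ odd, and lies in degrees
$\equiv4\pmod8$. By the K\"unneth formula the $Sq^2$-cohomology of $T$ lies in
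degrees divisible by $8$. Since $T$ has only even cells, the terms of odd total
degree in the Atiyah--Hirzebruch spectral sequence are
$H_p(T)\otimes\Omega^{SU}_{8s+1}$, and $d_2$ is the dual of $Sq^2$ tensored
with $\eta$. By (A), the corresponding term of $E^3$ is the $Sq^2$-homology in
degree $p$ tensored with $\Omega^{SU}_{8s+1}$. This proves the claim.

If $d\not\equiv3\pmod4$, it follows that $\eta z=0$. So $z$ lifts to
$MSU_{2d-4}(T\wedge C\eta)$. As in (B), a lift is a triple $(Z',A',B')$ for
which $\det T_{Z'}\otimes\det A'\otimes\det B'$ is induced from $\cO(1)$ on
$\CP^1$, and the preimage of a point represents $\pm z$. Then
$x=\pm\delta[\Fl(Z',A',B')]$.
\end{proof}

\section{Theta series of dual cones}

Our starting point is Kronecker's identity, which is also basic to
\cite[Section 5]{BL}:
\[
F(t,y):=\frac{\vartheta(ty)}{\vartheta(t)\,G(y)}
=\sum_{l\in\ZZ}\frac{t^l}{1-yq^l},\qquad |q|<|t|<1 .
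\]
Expand the fractions and use $F(qt,y)=y^{-1}F(t,y)$. For $|t|=|q|^u$ and
$|y|=|q|^v$ with $u,v\notin\ZZ$, this gives the absolutely convergent series
\begin{equation}\label{kron}
F(t,y)=\sum_{k,l\in\ZZ}\frac{\sgn(k+u)+\sgn(l+v)}2\;t^ly^kq^{kl}.
\end{equation}

Let $M$ and $N$ be dual lattices of rank $r$. Let $\sigma\subset N_\RR$ be a
simplicial cone with primitive generators $n_1,\dots,n_r$, and let
$m_1,\dots,m_r$ be the dual basis of $M_\QQ$. Denote by $\Bx(\sigma)$ the set
of points of $N$ whose coordinates in the basis $n_i$ lie in $[0,1)$. We define
a meromorphic function of $(\nu,\mu)\in N_\CC\times M_\CC$ by
\[
\Theta_\sigma(\nu,\mu)=\frac1{|\Bx(\sigma)|}\sum_{g,h\in\Bx(\sigma)}
\ee(\mu\cdot g)\prod_{i=1}^r
F\big(\ee(m_i\cdot(\nu+h+\tau g)),\,\ee(\mu\cdot n_i)\big).
\]

\begin{theo}\label{recip}
Let $C\subset N_\RR$ and $C^\vee\subset M_\RR$ be dual rational polyhedral
cones, both of dimension $r$. Let ${\cal T}$ and ${\cal T}^*$ be the sets of
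maximal cones of rational triangulations of $C$ and $C^\vee$. Then
\[
\sum_{\sigma\in{\cal T}}\Theta_\sigma(\nu,\mu)
=(-1)^r\sum_{\sigma\in{\cal T}^*}\Theta_\sigma(-\mu,-\nu).
\]
\end{theo}

The proof combines the flipped cones of Lawrence \cite{La} with Brion's use of
duality \cite{Br}. A closely related function of a cone and its dual is studied
in \cite[Appendix A]{GKM}.

\begin{proof}
For $x\in N_\RR$ and $\lambda\in M_\RR$ lying on no rational hyperplane, put
\[
\epsilon_\sigma(x,\lambda)=\prod_{i=1}^r
\frac{\sgn(m_i\cdot x)+\sgn(\lambda\cdot n_i)}2
=\prod_{i=1}^r\big([m_i\cdot x>0]-[\lambda\cdot n_i<0]\big),
\]
where brackets denote indicator functions. It is enough to treat the case where
$\nu'={\rm Im}\,\nu/{\rm Im}\,\tau$ and $\mu'={\rm Im}\,\mu/{\rm Im}\,\tau$ lie
on no rational affine hyperplane. Apply (\ref{kron}) to each factor of
$\Theta_\sigma$, and set $m=\sum l_im_i$ and $n=g+\sum k_in_i$. The average over
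$h$ selects the terms with $m\in M$. We obtain
\[
\Theta_\sigma(\nu,\mu)=\sum_{m\in M,\ n\in N}
\epsilon_\sigma(n+\nu',m+\mu')\;\ee(m\cdot\nu+\mu\cdot n+\tau\,m\cdot n).
\]
For a cone $\sigma$ in $M_\RR$ we have
$\epsilon_\sigma(-\lambda,-x)=(-1)^r\epsilon_{\sigma^\vee}(x,\lambda)$. So the
theorem follows once we show, for fixed $\lambda$, the vanishing of
\[
D(x)=\sum_{\sigma\in{\cal T}}\epsilon_\sigma(x,\lambda)
-\sum_{\sigma\in{\cal T}^*}\epsilon_{\sigma^\vee}(x,\lambda).
\]
This function is locally constant off finitely many rational hyperplanes, so
we may ignore sets of measure zero.

Let ${\cal L}$ be the group generated by the functions of $x$ that are
invariant under translation along some line. Expanding the product shows that
$\epsilon_\sigma\equiv[\sigma]$ modulo ${\cal L}$. So the first sum in $D$ is
congruent to $[C]$. Next, $[C^\vee]-\sum_{{\cal T}^*}[\sigma]$ is exactly equal
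to an integer combination of indicator functions of closed cones of smaller
dimension. Duality preserves linear relations among indicator functions of
closed convex cones \cite[Section IV.1]{Ba}, and the dual of a cone of smaller
dimension contains a line. So the second sum is also congruent to $[C]$. Thus
$D\in{\cal L}$, and $D$ is killed by a finite product of operators $1-t_v$,
where $t_v$ is translation by a vector $v\ne0$.

On the support of $\epsilon_\sigma$ we have
$\lambda\cdot x=\sum_i|m_i\cdot x|\,|\lambda\cdot n_i|$. Hence the support of
$D$ meets every half-space $\lambda\cdot x\le c$ in a bounded set. The operators
$1-t_v$ preserve this property, and a function with this property that is fixed
by $t_v$ is zero. Removing the operators one at a time, we get $D=0$.
\end{proof}

\section{Mod 2 elliptic genera and mirror symmetry}

We recall the Batyrev--Borisov construction \cite{Bo,BB,BN}. Let $M_0$ and
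$N_0$ be dual lattices of rank $d+k$. A nef-partition is a collection of
lattice polytopes $\Delta_1,\dots,\Delta_k$ in $M_{0,\RR}$, each containing
$0$, whose sum $\Delta$ is reflexive with interior point $0$. Put
$\varphi_j(v)=-\min(\Delta_j\cdot v)$. The polytopes
$\nabla_j=\{v:\varphi_i(v)\le\delta_{ij}\text{ for all }i\}$ form the dual
nef-partition. Let $N=N_0\oplus\bigoplus_j\ZZ e_j$ and
$M=M_0\oplus\bigoplus_j\ZZ e_j^*$; their rank is $r=d+2k$. Put
\[
C=\Big\{v+\sum_jt_je_j:\ t_j\ge\varphi_j(v)\text{ for all }j\Big\}\subset N_\RR .
\]
The cone built in the same way from the dual nef-partition is $C^\vee$.

Choose a projective simplicial fan $\Sigma$ which refines the normal fan of
$\Delta$ and whose ray generators $v_\rho$ lie on the boundary of the polar
polytope. Let $\PP$ be the associated smooth toric stack, with toric divisors
$D_\rho$. The numbers $\varphi_j(v_\rho)$ are nonnegative integers with sum
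$1$, so $\varphi_j(v_\rho)=1$ for a unique index $j=j(\rho)$. The bundles
$L_j=\cO(\sum_{j(\rho)=j}D_\rho)$ are pullbacks of globally generated line
bundles on the coarse space. Their generic sections cut out a Calabi--Yau
orbifold $X$ of dimension $d$, transverse to the toric strata. Any orbifold
$X^*$ obtained in this way from the dual nef-partition is a {\em mirror} of
$X$. Batyrev's hypersurfaces are the case $k=1$.

The components of the inertia stack of $\PP$ are indexed by the points
$g=\sum\lambda_\rho v_\rho$ of $\bigcup_{\sigma\in\Sigma}\Bx(\sigma)$; see
\cite{BCS}. The component $\PP_g$ is the intersection of the $D_\rho$ with
$\lambda_\rho\ne0$. The element $g$ acts on $\cO(D_\rho)$ by $\ee(\lambda_\rho)$
and on $L_j$ trivially, and $X_g=X\cap\PP_g$. We write $a_\rho$ for the class
of $\cO(-D_\rho)$ and $\ell_j=\prod_{j(\rho)=j}a_\rho$ for that of $L_j^{-1}$.
The Euler and conormal sequences give
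\begin{equation}\label{Eg}
\cE_g=G(y)^{d+k}\prod_\rho\frac{f_{\lambda_\rho}(a_\rho,y)}{G(y)}
\prod_{j=1}^k\frac1{f_0(\ell_j,y)} .
\end{equation}

Suppose that $\Psi=\sum_c\psi_ca^c$ is holomorphic near the torus $|a_\rho|=1$.
We put $\chi(\PP_g,\Psi)=\sum_c\psi_c\,\chi(\PP_g,a^c)$. The series converges,
since $\psi_c$ decays exponentially and $\chi(\PP_g,a^c)$ grows polynomially.
For ${\bf u}=(u_j)$ and ${\bf y}=(y_j)$ with $|q|<|u_j|,|y_j|<1$, define
\[
\Phi_X({\bf u},{\bf y})=\sum_g\chi(\PP_g,\Psi_g),\qquad
\Psi_g=\prod_\rho\frac{f_{\lambda_\rho}(a_\rho,y_\rho)}{G(y_\rho)}
\prod_{j=1}^k\frac{y_j\,\vartheta(u_j\ell_j/y_j)}{G(y_j)\,\vartheta(u_j\ell_j)},
\]
where $y_\rho=y_{j(\rho)}$. On the diagonal $u_j=y_j=y$ we have
\begin{equation}\label{diag}
\Psi_g=y^kG(y)^{-r}\,\cE_g\prod_j(1-\ell_j),\qquad
\Phi_X=y^{r/2}G(y)^{-r}\,\Ell(X;y,q).
\end{equation}

\begin{prop}\label{Phi}
We have $\Phi_X({\bf u},{\bf y})=(-1)^d\,\Phi_{X^*}({\bf y},{\bf u})$.
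\end{prop}

\begin{proof}
We localize as in \cite[Section 7]{BL}. For a maximal cone $\sigma\in\Sigma$
let $\hat\sigma$ be spanned by $e_1,\dots,e_k$ and the vectors
$n_\rho=v_\rho+e_{j(\rho)}$, $\rho\in\sigma$. These cones triangulate $C$. If
$\{m_\rho\}$ is the basis of $M_{0,\QQ}$ dual to $\{v_\rho\}_{\rho\in\sigma}$,
then the dual basis for $\hat\sigma$ consists of the $m_\rho$ and the vectors
$e_j^*-\sum_{\rho\in\sigma,\,j(\rho)=j}m_\rho$. For $g\in\Bx(\sigma)$ the sum
$\sum_{j(\rho)=j}\lambda_\rho=\varphi_j(g)$ is an integer. Therefore
$\sum\lambda_\rho v_\rho\mapsto\sum\lambda_\rho n_\rho$ is a bijection from
$\Bx(\sigma)$ to $\Bx(\hat\sigma)$.

Write $\nu=\nu_0-\sum s_je_j$ and $\mu=\mu_0+\sum z_je_j^*$, and put
$u_j=\ee(s_j)$ and $y_j=\ee(z_j)$. In $\Psi_g$ take for the moment
$y_\rho=\ee(\mu\cdot n_\rho)$, which equals $y_{j(\rho)}$ when $\mu_0=0$. We have
\[
F(a,y)=\frac{f_0(a,y)}{(1-a)G(y)},\quad
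y^\lambda F(q^\lambda a,y)=\frac{f_\lambda(a,y)}{G(y)},\quad
F\Big(\frac1{u\ell},y\Big)=\frac{y\,\vartheta(u\ell/y)}{G(y)\vartheta(u\ell)} .
\]
Consequently
\[
\sum_\sigma\Theta_{\hat\sigma}(\nu,\mu)=\sum_g\ \sum_{\sigma\ni g}\
\frac1{|\Bx(\sigma)|}\sum_{h\in\Bx(\sigma)}
\frac{\Psi_g}{\prod_{\rho\in\sigma,\,\lambda_\rho=0}(1-a_\rho)},
\]
where we substitute $a_\rho=\ee(m_\rho\cdot(\nu_0+h))$ for $\rho\in\sigma$ and
$a_\rho=1$ for $\rho\notin\sigma$.

Take $\nu_0$ small and generic, and expand $\Psi_g$ in monomials $a^c$. For one
monomial, the sum over $\sigma$ and $h$ is the fixed point formula for the
character of the torus on $\sum(-1)^iH^i(\PP_g,a^c)$. This character is a
signed sum of $O(|c|^{d+k})$ exponentials $\ee(m\cdot\nu_0)$ with $|m|=O(|c|)$.
So the series over $c$ converges uniformly for all small $\nu_0$ and $\mu_0$,
locally uniformly in $s_j$ and $z_j$. Hence $\sum\Theta_{\hat\sigma}$ is
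holomorphic at $\nu_0=\mu_0=0$, with value $\Phi_X({\bf u},{\bf y})$.

The same argument for $C^\vee$, at the point $(-\mu,-\nu)$, gives
$\Phi_{X^*}({\bf y},{\bf u})$. Now apply Theorem \ref{recip} and note that
$(-1)^r=(-1)^d$.
\end{proof}

\begin{rem}
Let $d=k=1$ and let $\PP$ be a smooth surface. At $q=0$, Riemann--Roch gives
\[
\Phi_X(u,y)=\frac{y-u}{(1-y)(1-u)}
\Big(1+\frac{c_2(\PP)\,y}{(1-y)^2}+\frac{c_1^2(\PP)\,u}{(1-u)^2}\Big).
\]
This vanishes on the diagonal. Off the diagonal, Proposition \ref{Phi} recovers
the fact that polar duality of reflexive polygons exchanges $c_1^2$ and $c_2$.
\end{rem}

To extract $\alpha$ from $\Phi_X$ we use the complete intersection
$Y\subset\PP$ of the chosen sections of $L_2,\dots,L_k$. It is an orbifold of
dimension $d+1$ which contains $X$ as an anticanonical divisor. Put
$Y_g=Y\cap\PP_g$. Let
\[
\Lambda=\bigoplus_g\ZZ[a_\rho^{\pm1},\ell_j^{\pm1}],
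\]
where the $\ell_j$ are now regarded as independent variables. Evaluating
monomials as line bundles, we set $\chi_X(p)=\sum_g\chi(X_g,p_g)$ and
$\chi_Y(p)=\sum_g\chi(Y_g,p_g)$ for $p\in\Lambda$. Define an involution of
$\Lambda$ by
\[
(p^\dagger)_g=p_{g^{-1}}(a^{-1},\ell^{-1})\prod_{\lambda_\rho\ne0}(-a_\rho^{-1}).
\]
Here $g^{-1}$ is obtained from $g$ by replacing each nonzero $\lambda_\rho$ by
$1-\lambda_\rho$. Formula (\ref{Eg}) defines a series $\cE=(\cE_g)$ with
coefficients in $\Lambda$. By (\ref{dual}), the coefficients of $\CT\cE$ are
fixed by $\dagger$.

\begin{lem}\label{inv}
Let $d$ be odd and $p\in\Lambda$. Then
$\chi_Y(p+p^\dagger)\equiv\chi_X(p)\pmod2$. If $p^\dagger=\pm p$, then
$\chi_X(p)$ is even.
\end{lem}

\begin{proof}
The canonical classes of $X_g$ and $Y_g$ are $\prod_{\lambda_\rho\ne0}a_\rho^{-1}$
and $\ell_1\prod_{\lambda_\rho\ne0}a_\rho^{-1}$. So Serre duality gives
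\[
\chi_X(p^\dagger)=-\chi_X(p),\qquad
\chi_Y(p^\dagger)=\chi_Y(\ell_1p)=\chi_Y(p)-\chi_X(p).
\]
This proves the congruence, and shows that $\chi_X(p)=0$ if $p^\dagger=p$.

The involution permutes the monomials of $\Lambda$ up to sign. The only one
sent to a multiple of itself is the monomial $1$ in the summand $g=0$, and it
is fixed. So if $p^\dagger=-p$, then $p=p_1-p_1^\dagger$ for some
$p_1\in\Lambda$, and $\chi_X(p)=2\chi_X(p_1)$.
\end{proof}

The next statement is an orbifold congruence of Rokhlin type (cf. \cite{Zh}).

\begin{prop}\label{rokhlin}
If $d\equiv1\pmod4$, then $\alpha(X)\equiv\chi_Y(\CT\cE)\pmod2$.
\end{prop}

\begin{proof}
We compare the coefficients of $q^n$, one pair $\{g,g^{-1}\}$ at a time.

Suppose first that $g\ne g^{-1}$. By (\ref{bundledual}) the pair contributes
$\dim H^*(X_g,E_{g,n})\equiv\chi(X_g,E_{g,n})$ to $\alpha(X)$. It contributes
$p+p^\dagger$ to $\CT\cE$, where $p$ represents $\pm[E_{g,n}]$. Lemma \ref{inv}
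gives the claim.

Next suppose that $g=g^{-1}\ne0$. The conormal bundle of $X_g$ is the direct
sum of the line bundles $a_\rho$ with $\lambda_\rho=\frac12$. Fix one such
$\rho$ and grade $E_{g,n}$ by the exponent of $a_\rho$. The duality
(\ref{dual}) sends the exponent $e$ to $-1-e$. Hence
$E_{g,n}\cong V\oplus(V^*\otimes K_{X_g})$, where $V$ is the part with $e\ge0$.
The corresponding element of $\Lambda$ splits in the same way as $p+p^\dagger$,
with $p$ representing $\pm[V]$. We conclude as before.

It remains to treat $g=0$. For a self-dual bundle $V$ on $X$ put
$\kappa(V)=\frac12\dim H^*(X,V)$. We first show that
\begin{equation}\label{kO}
\kappa(\cO_X)\equiv\chi(\cO_Y)\pmod 2.
\end{equation}
Let $s$ be the section of $K_Y^{-1}$ that defines $X$, and let $r_i$ be the
rank of $s:H^i(K_Y)\to H^i(\cO_Y)$. The long exact sequence and Serre duality
give $\kappa(\cO_X)=\dim H^*(\cO_Y)-\sum r_i$. The number $r_i$ is the rank of
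the pairing $\int s\,v\cup v'$ between $H^i(K_Y)$ and $H^{d+1-i}(K_Y)$. So
$r_i=r_{d+1-i}$. In the odd degree $(d+1)/2$ the pairing is skew and has even
rank. This proves (\ref{kO}).

Let $U=\bigoplus_\rho\cO(-D_\rho)|_X$. The coefficient of $q^n$ in $\CT\cE_0$ is
symmetric in the $a_\rho$ and self-dual. It is therefore the character of a
difference $R_1-R_2$ of self-dual representations of $GL(U)\times(\CC^*)^k$.
Let $R_i(U)$ be the bundles associated with $U$ and the $L_j^{-1}$.

The bundle $U$ has a filtration whose quotients are $\bigoplus L_j^{-1}$,
$T_X^*$ and a trivial bundle. This reduces the structure group to the parabolic
subgroup of a cocharacter. The weights of the cocharacter filter $R_i(U)$, with
associated graded bundle $R_i({\rm gr}\,U)$, and an invariant symmetric form on
$R_i$ pairs opposite weights. So Lemma \ref{parity} applies. Comparing
characters of $GL_d\times(\CC^*)^k$, we see that
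$R_1({\rm gr}\,U)\cong E_{0,n}\oplus R_2({\rm gr}\,U)$. Thus
\[
\kappa(E_{0,n})\equiv\kappa(R_1(U))-\kappa(R_2(U))\pmod2 .
\]
Finally, $R_i(U)$ is the direct sum of the line bundles that occur in its
character. That character has the form $p+p^\dagger+c$, where $p$ has
nonnegative coefficients and $c\ge0$ is an integer. By (\ref{kO}) and Lemma
\ref{inv},
\[
\kappa(R_i(U))\equiv\chi_X(p)+c\,\kappa(\cO_X)\equiv\chi_Y(p+p^\dagger+c)\pmod 2.
\qedhere
\]
\end{proof}

\begin{theo}\label{mirror}
Let $X$ and $X^*$ be Batyrev--Borisov mirror orbifolds of dimension $d$. Then
$\Ell(X;y,q)=(-1)^d\,\Ell(X^*;y,q)$. If $d\equiv1\pmod4$, then also
\[
\alpha(X)=\alpha(X^*).
\]
\end{theo}

\begin{proof}
The first claim follows from Proposition \ref{Phi} and (\ref{diag}).

For the second, let $\Phi'_X$ and $\Phi''_X$ be the values on the diagonal of
$u_1\partial\Phi_X/\partial u_1$ and $y_1\partial\Phi_X/\partial y_1$, each
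multiplied by $y^{-k}G(y)^r$. Proposition \ref{Phi} gives
\begin{equation}\label{der}
\Phi'_X=-\Phi''_{X^*}.
\end{equation}
Put $\xi(t)=t\vartheta'(t)/\vartheta(t)$ and
$\xi_0(t)=t\vartheta_0'(t)/\vartheta_0(t)$. In $\Psi_g$ write
\[
y_1\vartheta(u_1\ell_1/y_1)=(y_1-u_1\ell_1)\,\vartheta_0(u_1\ell_1/y_1).
\]
On the diagonal the linear factor is $y(1-\ell_1)$, and its two derivatives are
$-y\ell_1=-y+y(1-\ell_1)$ and $y$. Hence
\[
\Phi'_X=-\chi_Y(\cE)+\chi_X(\cE)+\chi_X(\cE\,\Xi'),\qquad
\Phi''_X=\chi_Y(\cE)+\chi_X(\cE\,\Xi''),
\]
where
\begin{align*}
\Xi'_g&=\xi_0(\ell_1)-\xi(y\ell_1),\\
\Xi''_g&=-\xi_0(\ell_1)-\xi(y)
+\sum_{j(\rho)=1}\big(\lambda_\rho+\xi(yq^{\lambda_\rho}a_\rho)-\xi(y)\big).
\end{align*}

The poles of $\xi(yq^{\lambda_\rho}a_\rho)$ are cancelled by the numerator of
$\cE_g$. After the substitution $y=wq^{1/2}$, each remaining denominator is $1$
plus terms of positive order in $q$. So $\cE\,\Xi'$ and $\cE\,\Xi''$ are Laurent
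series in a fractional power of $q$ with coefficients in $\Lambda[w^{\pm1}]$.
They converge near $|w|=|a_\rho|=1$ for small $q$, so (\ref{der}) holds
coefficient by coefficient.

We have $\xi(q/t)=-\xi(t)$, $\xi(qt)=\xi(t)-1$ and $\xi_0(1/t)=-\xi_0(t)$. In
particular
\[
(1-\lambda)+\xi\big((q/y)\,q^{1-\lambda}a^{-1}\big)=-\lambda-\xi(yq^\lambda a).
\]
Thus $\Xi'$ and $\Xi''$ change sign when $y,a_\rho,\ell_j,g$ are replaced by
$q/y,a_\rho^{-1},\ell_j^{-1},g^{-1}$. It follows that the coefficients of
$\CT(\cE\,\Xi')$ and $\CT(\cE\,\Xi'')$ satisfy $p^\dagger=-p$, while those of
$\CT\cE$ satisfy $p^\dagger=p$. By Lemma \ref{inv}, all the terms $\chi_X(\cdots)$
above have even constant term. Proposition \ref{rokhlin} now gives
\[
\CT\Phi'_X\equiv\CT\Phi''_X\equiv\alpha(X)\pmod2 .
\]
The same holds for $X^*$, and (\ref{der}) completes the proof.
\end{proof}

\begin{rem}
For a manifold, the coefficient of $q$ in $\alpha(X)$ is
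$\sum_{i<d/2}h^i({\rm End}\,T_X)+\chi(\Omega^1_X)$ modulo $2$. The second
summand is determined by the elliptic genus. So the parity of the first is
mirror invariant, as stated in the introduction.
\end{rem}

\section{Bordism classes of mirror pairs}

We first construct enough pairs in which both members are manifolds. Call a
smooth projective toric variety {\em admissible} if its anticanonical class is
nef and all maximal minors of the matrix of its ray generators are $0$ or
$\pm1$. Products of admissible varieties are admissible.

The condition on minors holds if, in some basis $\{\varepsilon_i\}$ of the
Picard group, every toric divisor has class $\pm\varepsilon_i$ or
$\varepsilon_i-\varepsilon_j$. Indeed, the matrix of these classes is then
totally unimodular, and by Gale duality its maximal minors agree up to sign
with those of the matrix of rays.

\begin{lem}\label{smooth}
A generic anticanonical hypersurface in an admissible variety is one of
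Batyrev's hypersurfaces. It has a mirror that is a manifold and that depends
only on the set of ray generators.
\end{lem}

\begin{proof}
Since the anticanonical class is nef, $\Delta=\{m:m\cdot v_\rho\ge-1\}$ is a
reflexive polytope, and the fan is of the kind used in Section 6. The primitive
facet normals of $\Delta$ are among the $v_\rho$. A lattice polytope whose
matrix of primitive facet normals has all maximal minors in $\{0,\pm1\}$ admits
a regular unimodular triangulation \cite[Theorem 2.4]{HPPS}. The facets of
$\Delta$ are at lattice distance one from $0$, so the cones over the boundary
simplices form a smooth fan. This fan is projective: keep the heights on the
boundary and make the height of $0$ very negative. A generic anticanonical
hypersurface in its toric variety is the required mirror.
\end{proof}

\begin{prop}\label{generate}
The group $\Omega^U_*$ is generated by admissible varieties. The group
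$\delta J$ is generated by differences $[X_+]-[X_-]$, where $X_\pm$ are smooth
Batyrev hypersurfaces with a common smooth mirror.
\end{prop}

\begin{proof}
For $0\le i<n$ let $V_{n,i}=\PP(\cO(-1)\oplus\cO^{\,n-i})$ over $\CP^i$. Let $H$
be the hyperplane class of the base and $h$ the relative hyperplane class. The
toric divisors have classes $H$, $h-H$ and $h$, and $-K=iH+(n-i+1)h$ is nef. So
$V_{n,i}$ is admissible. Since $\int H^ah^{n-a}=1$ for $a\le i$, we have
\[
s_n(V_{n,i})=\beta(i)+n-i .
\]
The greatest common divisor of these numbers divides $n+1$ and the differences
$(-1)^i\binom ni-1$ for $0<i<n$. So it divides $\binom{n+1}i$ for $1\le i\le n$,
and hence it divides $m_n$. Therefore the $V_{n,i}$ generate the ring
$\Omega^U_*$. This proves the first claim.

The map $(Z,A,B)\mapsto[\Fl(Z,A,B)]$ is $\Omega^U_*$-linear on
$\Omega^U_*(BU(2)\times BU(2))$. This module is generated by the triples
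\[
Z=\prod_{t=1}^4\CP^{i_t},\qquad A=\cO(-H_1)\oplus\cO(-H_2),\qquad
B=\cO(-H_3)\oplus\cO(-H_4),
\]
since their fundamental classes span the homology. For such a triple consider
the smooth projective toric varieties
\[
P_+=\PP_{\PP(A)}\big(B\otimes\cO(-1)\oplus\cO\big),\qquad
P_-=\PP_{\PP(B)}\big(A\otimes\cO(-1)\oplus\cO\big).
\]
They are the two small resolutions of the bundle of quadric cones over $Z$ with
base $\PP(A)\times_Z\PP(B)$. So $[P_+]-[P_-]=[\Fl(Z,A,B)]$.

Let $h$ and $\zeta$ be the two relative hyperplane classes of $P_+$. Its toric
divisors have classes
\[
H_t\ \ (i_t+1\text{ times}),\quad h-H_1,\quad h-H_2,\quad
\zeta-h-H_3,\quad\zeta-h-H_4,\quad\zeta .
\]
If $i_t=0$, then $H_t$ is zero and is left out. The basis
$H_1,H_2,-H_3,-H_4,h,h-\zeta$ satisfies the criterion above. The class $\zeta$
is nef because $B^*\otimes\cO(1)\oplus\cO$ is globally generated, so
$-K=\sum i_tH_t+3\zeta$ is nef. Thus $P_+$ is admissible, and by symmetry so is
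$P_-$. The substitution $h\mapsto\zeta-h$ turns the list of classes for $P_+$
into the list for $P_-$. So the two varieties have the same ray generators.

It follows that $J$ is generated as a group by the differences
$[P_+\times V]-[P_-\times V]$ with $V$ admissible. Apply $\delta$ and Lemma
\ref{smooth}.
\end{proof}

\begin{lem}\label{eta}
If a Batyrev--Borisov complete intersection $X$ is a manifold, then
$\eta[X]=0$.
\end{lem}

\begin{proof}
If $Y$ is a manifold, then $[X]=\delta[Y]$ and we are done. In general, by (A)
we may assume that $4$ divides $d$. By (D) it suffices to show that all
$KO$-characteristic numbers of $X$ are even. Each of them has the form
$\chi(X,V)$, where $V$ is a self-dual class built from $T_X$. Since $T_X$ is
the restriction of $T_Y-K_Y^{-1}$, the class $V$ extends to a self-dual class
on $Y$. As $Y$ has odd dimension, Serre duality gives
\[
\chi(X,V)=\chi(Y,V)-\chi(Y,V\otimes K_Y)=2\chi(Y,V).\qedhere
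\]
\end{proof}

We can now prove the main result.

\begin{theo}\label{main}
Let $X$ and $X^*$ be Batyrev--Borisov mirror manifolds of dimension $d\ge1$.
Then
\[
[X]-(-1)^d[X^*]\in I_{2d}.
\]
Conversely, these classes generate $I_{2d}$, and the pairs of hypersurfaces
already suffice.
\end{theo}

\begin{proof}
By Propositions \ref{IJ} and \ref{generate}, the group $I_{2d}$ is generated by
classes
\[
[X_+]-[X_-]=\big([X_+]-(-1)^d[X^*]\big)-\big([X_-]-(-1)^d[X^*]\big),
\]
where $X^*$ is a common smooth mirror of the hypersurfaces $X_\pm$. So $I_{2d}$
is contained in the subgroup generated by hypersurface pairs. If
$d\equiv1\pmod4$, Theorem \ref{mirror} also shows that $\alpha$ vanishes on
$I_{2d}$.

Now let $x=[X]-(-1)^d[X^*]$ for an arbitrary pair of mirror manifolds. We have
$\eta x=0$ by Lemma \ref{eta}, and $\Ell(x)=0$ by Theorem \ref{mirror}.
Proposition \ref{normal}(i) gives $x=x'+\gamma$ with $x'\in I_{2d}$ and
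$\gamma\in\Gamma_d$. If $d\not\equiv1\pmod4$, then $\Gamma_d=0$. Otherwise
$\alpha(\gamma)=\alpha(x)=0$ by Theorem \ref{mirror}, and $\gamma=0$ by
Proposition \ref{normal}(ii).
\end{proof}

\begin{cor}
For a homomorphism $\psi$ from $\Omega^{SU}_{2d}$ to an abelian group, the
following are equivalent.

(i) $\psi(X)=(-1)^d\psi(X^*)$ for all Batyrev--Borisov mirror manifolds.

(ii) $\psi$ takes the same value on any two smooth Batyrev hypersurfaces with a
common smooth mirror.

(iii) $\psi$ vanishes on $I_{2d}$.
\end{cor}

\begin{proof}
Clearly (i) implies (ii). Propositions \ref{IJ} and \ref{generate} show that
(ii) implies (iii), and Theorem \ref{main} shows that (iii) implies (i).
\end{proof}

\begin{rem}
Let $d=4s+1$. Since $\alpha$ kills $I_{2d}$, the group
$\Gamma_d\cong(\ZZ/2)^{\lfloor s/2\rfloor+1}$ injects into
$\Omega^{SU}_{2d}/I_{2d}$. All Chern numbers vanish on $\Gamma_d$. Its elements
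lie in $\delta\Omega^U_*$, so by Proposition \ref{generate} they are integer
combinations of smooth Batyrev hypersurfaces with smooth mirrors. Thus, even on
the span of these hypersurfaces, $\alpha$ is not determined by Chern numbers.
\end{rem}

\begin{rem}
Theorem \ref{main} requires both varieties to be manifolds, since we have not
assigned bordism classes to orbifolds. Its proof shows that the class of a
smooth $X$ modulo $I$ is determined by $\Ell(X)$, together with $\alpha(X)$ when
$d\equiv1\pmod4$. By Theorem \ref{mirror}, this class can therefore be read off
from any orbifold mirror.
\end{rem}

We close with topological elliptic genera. Lin and Yamashita \cite{LY}
construct maps of spectra $MTSU(n)\to\TJF_n$ that are compatible with
stabilization. In the limit they give $\Jac:MSU\to\TJF_\infty$. The edge
homomorphism from $\pi_*\TJF_\infty$ to Jacobi forms has torsion kernel and
sends $\Jac(x)$ to the elliptic genus of $x$.

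\begin{cor}
For Batyrev--Borisov mirror manifolds of dimension $d\ge1$,
\[
\Jac(X)=(-1)^d\,\Jac(X^*)\quad\text{in }\pi_{2d}\TJF_\infty .
\]
\end{cor}

\begin{proof}
By Theorem \ref{main} it suffices to show that $\Jac$ kills $I_{2d}$.
Invariance of this genus under flops is treated in \cite{BY}; here is a short
argument for the statement we need.

By \cite[Theorem 1.9]{BM}, the $E_2$-term of the descent spectral sequence of
$\TJF_\infty$ is torsion free in filtration $0$. Multiplication by the class
that detects $\eta$ maps filtration $s$ onto filtration $s+1$, and is injective
for $s\ge1$. The homotopy sheaves are even, so smashing with $C\eta$ gives a
long exact sequence of $E_2$-terms. It shows that the $E_2$-term of
$\TJF_\infty\wedge C\eta$ lies in filtration $0$ and is torsion free. Hence
$\pi_*(\TJF_\infty\wedge C\eta)$ is torsion free.

Let $x\in I_{2d}$. By Proposition \ref{IJ} and (\ref{proj}) we have $x=\delta j$
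with $j\in J\cap W$. By (C),
\[
2j=\partial(x_1*j)+x_1\,\partial j .
\]
Both $\partial(x_1*j)$ and $\partial j$ come from $SU$-classes with zero
elliptic genus, whose images under $\Jac$ are torsion. Rationally, $x_1$ comes
from $\pi_2(C\eta)$. So the image of $j$ in $\pi_*(\TJF_\infty\wedge C\eta)$ is
torsion, and hence zero. The boundary map sends this image to $\pm\Jac(x)$.
\end{proof}

\end{document}
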